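# Global attractors of tachyon dark energy with an arbitrary equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

Tachyon dark energy can be studied by prescribing its equation of state (EoS) in place of its potential. The resulting reduced phase space compares solutions of different theories, so it cannot decide whether the field settles on the prescribed history. We answer this question for canonical and phantom tachyons in a flat universe with dust. Let $\omega(N)<0$, with $N=\ln a$, be any $C^2$ EoS that does not take the value $-1$. We prove that it is a global attractor of the theory reconstructed from it if and only if
$$\frac{\omega'}{\omega(1+\omega)}<6,\qquad \int^\infty|\omega|\,dN=\infty,\qquad \int^\infty\sqrt{|1+\omega|}\,dN=\infty .$$
The proof is nonlinear and does not require $\omega$ to have a limit. We also bound the rate of convergence, and show that a canonical tachyon with a decreasing potential comes to dominate over dust exactly when $\int^\infty\phi^3V^2d\phi$ diverges. The criterion proves global attraction for the parametrization $\omega=\omega_0+\omega_1t\dot H/H$ over a wide parameter range. Finally, we prove a global attractor theorem for a tachyon coupled to matter.

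## 1 Introduction

The origin of the accelerated expansion of the universe [1] is not known. A cosmological constant describes most observations well, but its size is unexplained, and recent baryon acoustic oscillation data have renewed interest in evolving dark energy [2]. An evolving model is predictive only if its late-time behavior is insensitive to initial conditions.

The tachyon, a scalar field with a Dirac–Born–Infeld action, is a string-inspired candidate [3,4]. Its dynamics is usually studied by choosing a potential, or a class of potentials for which the autonomous system closes, and then examining the fixed points [5–7].

Hussain, Chakraborty, Roy and Bhattacharya [8] proposed to close the system with an EoS parametrization instead. They analyzed the resulting two-dimensional systems for two parametrizations and one interaction, mainly through fixed points and numerical phase portraits. The same closure has since been used in modified gravity [9]. In this scheme, however, different orbits generally belong to different potentials. Stability in the reduced phase space is therefore not stability in any one field theory. We give examples below in which the two disagree, in both directions.

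Stability at a fixed reconstructed potential has been studied mainly at linear order. Guo et al. [10] used the Hamilton–Jacobi method [11] to show that linear perturbations decay for a tachyon without matter. Gorini et al. [12] tested particular fluid histories within their tachyon realizations. Linear stability conditions for reconstructed k-essence appear in [13]. At the nonlinear level, Rendall [14] proved late-time acceleration for a class of tachyon potentials with a positive lower bound. Global results for ordinary scalar fields can be found in [15].

In this work we give a necessary and sufficient condition for an arbitrary tachyon EoS to be a global attractor in the presence of dust. To our knowledge no such criterion was known. The reconstruction formulas are standard [4,16], and the idea of comparing solutions at equal field values comes from [10,11]. Our main tool is an exact comparison equation, valid for deviations of any size and with matter, whose bounds do not involve the potential.

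Section 2 sets up the problem. Section 3 states the criterion and applies it to both parametrizations of [8]. Section 4 treats the interacting tachyon, and Section 5 concludes. The longer proofs are in the appendices.

## 2 Dynamics of the tachyon field

We take a spatially flat FLRW universe containing dust of density $\rho_b>0$ and a field with action
$$\mathcal S=-\int V(\phi)\sqrt{1+\epsilon\,\partial^\mu\phi\,\partial_\mu\phi}\,\sqrt{-g}\,d^4x ,\qquad V>0 .$$
Here $\epsilon=+1$ for the canonical tachyon and $\epsilon=-1$ for the phantom tachyon. In units $8\pi G=3$,
$$H^2=\rho_b+\rho,\qquad \frac{\ddot\phi}{1-\epsilon\dot\phi^2}+3H\dot\phi+\epsilon\frac{V_{,\phi}}V=0,\qquad \rho=\frac V{\sqrt{1-\epsilon\dot\phi^2}} .\tag{1}$$
We consider expanding solutions and define
$$x=\dot\phi,\qquad y=\frac{\sqrt V}H,\qquad \Omega=\frac\rho{H^2},\qquad \Omega_b=1-\Omega,\qquad m=\frac{\rho_b}\rho .$$
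The EoS of the field is
$$\omega=-1+\epsilon x^2=-V^2/\rho^2 .\tag{2}$$
With a prime denoting $d/dN$, Eq. (1) and $\rho_b\propto a^{-3}$ give
$$\rho'=-3\epsilon x^2\rho,\qquad m'=3\omega m,\qquad \Omega'=-3\omega\Omega(1-\Omega),\qquad \frac{H'}H=-\frac32(1+\omega\Omega).\tag{3}$$
In particular, $\Omega$ increases along every solution. Below, $c$ and $C$ denote positive constants that may depend on the solution.

A **history** is a $C^2$ function $\bar\omega(N)$ on an interval $(N_-,\infty)$, together with positive values of the two densities at one instant. We allow $N_-=-\infty$. We require $-1<\bar\omega<0$ if $\epsilon=+1$, and $\bar\omega<-1$ if $\epsilon=-1$. Quantities on the history carry a bar. The conservation laws determine $\bar\rho$ and $\bar H$, and the potential follows from
$$\bar x=\sqrt{|1+\bar\omega|},\qquad \bar\phi=\int\frac{\bar x}{\bar H}\,dN,\qquad V(\bar\phi)=\bar\rho\sqrt{-\bar\omega}.\tag{4}$$
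This defines a $C^2$ potential on the range $(\phi_-,\phi_+)$ of $\bar\phi$, and the history solves (1) for that potential. Differentiating (4) gives
$$(\ln V)'=-\frac{1+\bar\omega}2\left(6+\frac{g'}g\right),\qquad g=\frac{|1+\bar\omega|}{|\bar\omega|},\qquad \frac{g'}g=-\frac{\bar\omega'}{\bar\omega(1+\bar\omega)} .\tag{5}$$
Since $\bar\phi$ is strictly increasing, every barred quantity, including the e-fold number $\bar N$, is also a function of $\phi$.

We now hold $V$ fixed and allow arbitrary initial values of $(\phi,\dot\phi,\rho_b)$. Each solution is continued maximally to the future. We call it **admissible** if $\inf\phi>\phi_-$. This only excludes solutions that run back to the end of the interval on which $V$ is defined. If $V^\epsilon\to\infty$ as $\phi\to\phi_-$, then every solution is admissible, because $V^\epsilon\le\rho^\epsilon$ and $\rho^\epsilon$ does not increase.

We call the history a **global attractor** if every admissible solution satisfies
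$$\phi\to\phi_+,\qquad \rho/\bar\rho(\phi)\to1,\qquad \Omega-\bar\Omega(\phi)\to0 .\tag{6}$$
It then follows that $\omega/\bar\omega\to1$ and $H/\bar H\to1$.

## 3 Parametrization of the equation of state

### 3.1 General parametrization

Our main result is the following.

**Theorem 1.** *A canonical or phantom history is a global attractor if and only if*
$$\text{(I)}\ \ \frac{\bar\omega'}{\bar\omega(1+\bar\omega)}<6\ \text{ for all }N,\qquad \text{(II)}\ \int^\infty|\bar\omega|\,dN=\infty,\qquad \text{(III)}\ \int^\infty\sqrt{|1+\bar\omega|}\,dN=\infty .$$

The proof is in Appendix A. Each condition removes one obstruction.

- By (5), condition (I) is equivalent to $\epsilon V_{,\phi}<0$, so the field has nowhere to rest. Bounds of this type on $\omega'$ are known for rolling tachyons [17].
- Condition (II) says that the dust is diluted away. Otherwise the final value of $\Omega$ depends on the initial data.
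- Condition (III) prevents the history from ending at a finite field value with finite, nonzero energy. Other solutions would overshoot that value and enter a region where the EoS does not determine $V$.

The proof also gives a sharp statement about potentials.

**Theorem 2.** *Let $\epsilon=+1$, and let $V$ be any positive $C^2$ potential on $(\phi_-,\infty)$ with $V_{,\phi}<0$.*

*(a) If $\int^\infty\phi^3V^2d\phi=\infty$, then $\Omega\to1$ on every admissible solution, and any two such solutions approach each other in the sense of (6).*

*(b) If the integral converges, then on every admissible solution $\omega\to0$ and $\Omega$ tends to a limit in $(0,1)$. This limit is not the same for all solutions.*

The inverse square potential is usually taken as the dividing line, with $\phi^2V\to0$ giving dust-like behavior [5,6,18]. Theorem 2 locates the line exactly. For example, $V=\phi^{-2}(\ln\phi)^{-p}$ falls under (a) if and only if $p\le1/2$. For $0<p\le1/2$ the pressure ratio $\omega$ tends to zero, yet the tachyon still overwhelms the dust.

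The rate of attraction is derived in Appendix B.

**Proposition 1.** *Assume (I)–(III), and $c\le|1+\bar\omega|\le C$ for large $N$. Then $N-\bar N(\phi)$ tends to a constant on every admissible solution, and*
$$\frac\omega{\bar\omega}-1=\begin{cases}O\big(\bar a^{-3}\bar\rho^{-1}\big)=O(\bar\Omega_b),&\epsilon=+1,\\[2pt] O\big(\bar a^{-3}\bar\rho^{-1/2}\big),&\epsilon=-1 .\end{cases}$$

Three canonical examples show the scope of Theorem 1.

1. Every thawing history, $\bar\omega'\ge0$, with $\lim\bar\omega<0$ is a global attractor.
2. The history $\bar\omega=-\frac12+A\sin\nu N$ is a global attractor whenever $|A\nu|<6(\frac14-A^2)$. For $A\nu\neq0$ it approaches no fixed point.
3. The history $\bar\omega=-(1+e^{-nN})^{-1}$, with $n>0$, obeys $\bar\omega'=n\bar\omega(1+\bar\omega)$. In the reduced $(\omega,\Omega)$ plane it ends at a stable de Sitter node with eigenvalues $-n$ and $-3$. Nevertheless it is not a global attractor. For $n>6$, Eq. (5) shows that it describes a field climbing to the top of its potential. A field released at rest, however close to the top, rolls back down.

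### 3.2 First parametrization

The first parametrization of [8] is $\bar\omega=-1+\omega_1N$. A canonical field with this EoS leaves the allowed range after finitely many e-folds, as observed there. For a phantom field with $\omega_1<0$ and $N>0$, conditions (I)–(III) hold by inspection, so the history is a global attractor.

It was inferred in [8] that a Taylor polynomial of any order cannot describe both the past and the future. This obstruction disappears for phantom fields if $\bar\omega(0)<-1$ is allowed. Take
$$\bar\omega=-1-\alpha_0-\alpha_2N^2,\qquad 0<\alpha_2\le36\alpha_0 .$$
This history is defined for all $N$ and starts in matter domination, by (3). It satisfies
$$\bar\omega'\le2\alpha_2|N|\le6(\alpha_0+\alpha_2N^2)<6\bar\omega(1+\bar\omega),$$
which is (I). Conditions (II) and (III) are clear, so it is a global attractor.

### 3.3 Second parametrization

We next consider the parametrization [19,8]
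$$\omega=\omega_0+\omega_1\,t\dot H/H .\tag{7}$$
We omit bars in this subsection and set
$$u=\tfrac32Ht,\qquad s=-t\dot H/H,\qquad D=1+\omega_1u\Omega,\qquad \omega_*=\omega_0-\omega_1 .$$
Equations (3) and (7) give $s=u(1+\omega\Omega)$ and $\omega=\omega_0-\omega_1s$. Solving these, we obtain the closed system
$$u'=\tfrac32(1-s),\qquad \Omega'=-3\omega\Omega(1-\Omega),\qquad \omega=\frac{\omega_0-\omega_1u}D,\qquad s=\frac{u(1+\omega_0\Omega)}D .\tag{8}$$
This differs from the reduced system of [8] when $\Omega<1$. Their Eq. (40) follows from their Eq. (2b), in which the dust contribution to $\dot H$ is absent. Restoring it changes the EoS of the field in the matter era from $\omega_0$ to $\omega_*$.

For $\omega_*<0$, the matter point $(u,\Omega)=(1,0)$ is a saddle with eigenvalues $-\frac32$ and $3|\omega_*|$. A unique orbit leaves it into $\Omega>0$, with
$$u=1+\frac{|\omega_*|}{1+2|\omega_*|}\,\Omega+O(\Omega^2).$$
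This is the history that starts from a matter dominated big bang at $t=0$.

**Theorem 3.** *This history exists for all $N$ and attracts every solution of its reconstructed theory in each of the following cases:*

*(a) $\epsilon=+1$, $\;-1<\omega_0\le-\frac14$ and $-1<\omega_*<0$;*

*(b) $\epsilon=-1$, $\;\omega_0<-1$ and $\omega_1>0$.*

These ranges include both parameter choices studied numerically in the uncoupled model of [8], namely $(\omega_0,\omega_1)=(-0.9,-0.05)$ and $(-3,\frac12)$.

To prove the theorem, note first that $u>1$ and $s<1$ near the matter point. Both inequalities persist as long as $D>0$ and $\omega<0$. Indeed, $u$ increases while $s<1$, and at $s=1$ we would have $u'=0$ and $s'=(u\omega/D)\Omega'<0$. Differentiating $D\omega=\omega_0-\omega_1u$ gives
$$D\omega'=-\tfrac32\,\omega_1(1-s)(1+\omega\Omega)+3\omega_1u\,\omega^2\Omega(1-\Omega).\tag{9}$$
Since $\omega\to\omega_*$ in the past, $V^\epsilon\to\infty$ at $\phi_-$ in both cases, so all solutions are admissible. It remains to check global existence and (I)–(III).

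#### 3.3.1 Canonical tachyon ($\epsilon=+1$)

Here $0<s<1$, so $\omega$ lies between $\omega_0$ and $\omega_*$. Also $D=u(1+\omega_0\Omega)/s>1+\omega_0$, and $u=s/(1+\omega\Omega)$ is bounded. The orbit therefore exists for all $N$, and (II) and (III) hold. Condition (I) reads $\omega'>-6|\omega|(1+\omega)$.

If $\omega_1\le0$, the first term on the right of (9) is nonnegative. Using $u/D=s/(1+\omega_0\Omega)$ and $1-\Omega\le1+\omega_0\Omega$, we find
$$\omega'\ge-3|\omega_1|s\,\omega^2=-3(\omega-\omega_0)\omega^2>-3|\omega|(1+\omega).$$

If $\omega_1>0$, the second term is nonnegative and $D\ge1$. Moreover $\omega_1(1-s)=\omega-\omega_*<1+\omega$ and $|\omega|\ge|\omega_0|\ge\frac14$. Hence
$$\omega'>-\tfrac32(1+\omega)\ge-6|\omega|(1+\omega).$$
This proves (a).

Since $u$ and $\Omega$ are increasing and bounded, the orbit ends at the fixed point $\Omega=1$, $\omega=\omega_*$. Then $d\rho^{-1/2}/d\phi\to\frac32\sqrt{1+\omega_*}$, and so
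$$\phi^2V(\phi)\to\frac{4\sqrt{-\omega_*}}{9(1+\omega_*)} .$$
The tail of the potential thus has the inverse square form that was obtained by a fit in [8].

#### 3.3.2 Phantom tachyon ($\epsilon=-1$)

Put $b=-1-\omega_0>0$, $v=\omega_1u$ and $E=|\omega|\Omega-1$. Then $D=1+v\Omega\ge1$, and (8) gives
$$D(1+\omega)=-[b+v(1-\Omega)],\qquad E\le\frac{b\Omega}D,\qquad v'=\tfrac32(\omega_1+vE).\tag{10}$$
Thus $\omega<-1$ and $vE<b$. It follows that $v$ grows at most linearly, the orbit exists for all $N$, and $|1+\omega|\ge c/N$ for large $N$. This proves (II) and (III).

Condition (I) reads $D\omega'<6|\omega|[b+v(1-\Omega)]$, while (9) becomes
$$D\omega'=\tfrac32(\omega_1+vE)E+3|\omega|(1+E)\,v(1-\Omega).$$
Here $\omega_1+vE=\omega_1(1-s)>0$. If $E\le0$, the right side is at most $3|\omega|v(1-\Omega)$. If $E>0$, we use $\omega_1<v$, $vE<b$ and $1+E\le|\omega|$ to get
$$D\omega'<\tfrac32b|\omega|+3|\omega|[v(1-\Omega)+b].$$
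In both cases (I) holds, which proves (b).

Since $\Omega\to1$, we have $E>0$ eventually, so $v\to\infty$ and $\omega\to-1$ by (10). However, $|1+\omega|\ge c/N$ forces $\rho\to\infty$. The attractor is therefore not de Sitter space, even though its EoS tends to $-1$.

## 4 Interacting tachyon with pressureless fluid

We now take $\epsilon=+1$ and allow the energy transfer
$$\dot\rho_b+3H\rho_b=\mathbb Q,\qquad \mathbb Q=[QH+\beta(\phi)]\,\rho_b\dot\phi .\tag{11}$$
The constant $Q$ and the $C^1$ function $\beta$ are assumed to be both nonnegative or both nonpositive. The case $\beta=0$ is the interaction of [8]. The case $Q=0$ contains couplings of the type studied in [20], which were left outside the scheme of [8].

With $q=Q+\beta/H$, the equations become
$$\frac{\dot x}{1-x^2}+3Hx+\frac{V_{,\phi}}V=-qHm,\qquad (\ln\Omega_b)'=3\omega\Omega+qx .\tag{12}$$
The equation for $H$ in (3) is unchanged. A history now consists of $\bar\omega$ and a positive solution of the coupled conservation laws on $(N_-,\infty)$. Equations (4) and (6) apply as before.

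### 4.1 Tachyon dominated attractors

**Theorem 4.** *Consider a history with $V_{,\phi}<0$, $\bar\Omega\to1$ and $\liminf(1+\bar\omega)>0$. It is a global attractor if*
$$\limsup_{N\to\infty}\left(3\bar\omega+\bar q_+\sqrt{1+\bar\omega}\right)<0,\qquad \bar q_+=\max(\bar q,0).\tag{13}$$

The proof is in Appendix C. It allows $\dot\phi$ to change sign any number of times.

For $\beta=0$ and $\bar\omega\to\omega_*\in(-1,0)$, condition (13) becomes
$$Q<Q_c=\frac{3|\omega_*|}{\sqrt{1+\omega_*}} .$$
This threshold cannot be raised, since (12) forbids $\bar\Omega\to1$ when $Q>Q_c$. The interacting example of [8] has $\omega_*=-0.8$ and $Q=4<Q_c=12/\sqrt5$. Any history ending at that tachyon dominated point, restricted to the final range on which $V$ decreases, is therefore a global attractor.

### 4.2 Some comments about scaling solutions

The reduced phase space can also miss stability. Take $\beta=0$, a constant EoS $\omega=\omega_*$ and $0<Q<Q_c$. The reduced equation is
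$$\Omega'=(1-\Omega)\left[3(1-x^2)\Omega-Qx\right],\tag{14}$$
with $x$ held fixed. It has a scaling point at $\Omega=Q/Q_c$, with positive eigenvalue $3|\omega|\Omega_b$.

The potential reconstructed from this point is proportional to $\phi^{-2}$. For that potential, $L=-V_{,\phi}/(HV)$ is a positive constant times $\Omega^{1/2}(1-x^2)^{1/4}$. The field theory is then described by (14) together with
$$x'=-(1-x^2)(3x-L+Qm).$$
At the scaling point, the Jacobian in $(x,\Omega)$ is
$$\begin{pmatrix}-3|\omega|-\frac12xL&|\omega|\left(\frac L{2\Omega}+\frac Q{\Omega^2}\right)\\[3pt]-\Omega_b(6x\Omega+Q)&3|\omega|\Omega_b\end{pmatrix}.$$
Its trace is $-3|\omega|\Omega-\frac12xL<0$. Since $Qx=3|\omega|\Omega$, its determinant exceeds $|\omega|\Omega_b(9|\omega|+\frac32xL)>0$. The point is thus unstable in the reduced system but asymptotically stable in the field theory. This agrees with the pattern found for other couplings in [20].

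## 5 Conclusion

We have determined exactly which tachyon equations of state are global attractors of the theories they define. The answer consists of one differential inequality and two integral conditions, all of which can be checked without constructing the potential. This extends the analysis of [8] from two parametrizations to arbitrary ones, and from stability in a reduced phase space to nonlinear attraction at fixed potential. We have also found the exact boundary for tachyon domination among decreasing potentials, and a global theorem for coupled models.

Our results concern flat, homogeneous backgrounds and histories that do not touch $\omega=-1$ at finite $N$. They do not address inhomogeneous perturbations or the ghost instability of the phantom field. In the coupled case our condition is only sufficient. The borderline case of (13) and global attraction to scaling histories remain open.

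## Appendix A: Proofs of Theorems 1 and 2

### A.1 Every admissible solution rolls to $\phi_+$

**Lemma 1.** *If $\epsilon V_{,\phi}<0$, every admissible solution has $x>0$ eventually and $\phi\to\phi_+$. Every solution with $x\ge0$ initially is admissible.*

*Proof.* Let $F=\int_0^x d\xi/(1-\epsilon\xi^2)$. By (1),
$$\dot F=-3Hx+|V_{,\phi}|/V .\tag{15}$$
Thus $\dot x>0$ at any zero of $x$. This proves the last statement and shows that $\phi$ is eventually monotone.

If an admissible solution does not tend to $\phi_+$, then $\phi$ stays in a compact subset of $(\phi_-,\phi_+)$. Since $\rho$ lies between $V$ and its own initial value, the quantities $\rho$, $H$ and $1-\epsilon x^2=V^2/\rho^2$ are bounded above and away from zero. Hence the solution exists for all $t$, and $F$ is bounded.

On the other hand, $\int H|x|\,dt<\infty$, because $\phi$ is bounded and eventually monotone. Also $|V_{,\phi}|/V\ge c$. Equation (15) then gives $F\to\infty$, a contradiction. ∎

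### A.2 The comparison equation

Assume $\epsilon V_{,\phi}<0$ and take two admissible solutions, one of them barred. By Lemma 1, both are functions of $\phi$ on some interval $[\phi_0,\phi_+)$, where
$$\frac{d\ln\rho}{d\phi}=-3\epsilon Hx,\qquad \frac{d\ln\rho_b}{d\phi}=-\frac{3H}x,\qquad x^2=\epsilon\left(1-\frac{V^2}{\rho^2}\right).\tag{16}$$
Write $\rho=Ve^{\epsilon\chi}$ with $\chi>0$. For both signs of $\epsilon$ we have $H^2x^2=2V\sinh\chi/\Omega$. Define
$$\Delta=\chi-\bar\chi=\epsilon\ln(\rho/\bar\rho),\qquad S=-\epsilon\ln\bar\rho,\qquad \mu=\sqrt{\bar\Omega/\Omega}.$$
Since $dS/d\phi=3\bar H\bar x>0$, we may use $S$ as the time variable. Equation (16) gives exactly
$$\frac{d\Delta}{dS}=1-\mu\sqrt{\frac{\sinh(\bar\chi+\Delta)}{\sinh\bar\chi}} .\tag{17}$$
The function $e^{-\chi}\sinh\chi$ is increasing, so
$$\frac{d\Delta}{dS}\le1-\mu e^{\Delta/2}\quad(\Delta\ge0),\qquad \frac{d\Delta}{dS}\ge1-\mu e^{\Delta/2}\quad(\Delta\le0).\tag{18}$$

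**Lemma 2.** *(a) $\Delta$ is bounded.*

*(b) If $S\to\infty$ and $\Omega,\bar\Omega\to1$, then $\Delta\to0$.*

*(c) If $S$ is bounded and $\phi_+=\infty$, then $\Delta\to0$ and $\Omega,\bar\Omega\to1$.*

*Proof.* (a) Both density parameters increase, so $\bar\Omega(\phi_0)\le\mu^2\le1/\Omega(\phi_0)$. By (18), $\Delta$ decreases whenever it exceeds $-\ln\bar\Omega(\phi_0)$, and increases whenever it is below $\ln\Omega(\phi_0)$.

(b) Here $\mu\to1$. Fix $\delta>0$. For large $S$, Eq. (18) gives $d|\Delta|/dS\le-c$ whenever $|\Delta|\ge\delta$. Thus $\Delta$ enters $[-\delta,\delta]$ and stays there.

(c) By (a) and monotonicity, $\rho$ has a finite positive limit. The potential is monotone too, so (16) shows that $x$ has a limit in $[0,\infty]$. The integral $\int^\infty Hx\,d\phi$ converges and $H\ge c$, so this limit is zero. Hence $\rho/V\to1$. Moreover $N=\int H\,d\phi/x\to\infty$, so $\rho_b\to0$ and $\Omega\to1$. The same holds for the barred solution. ∎

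### A.3 Proof of Theorem 2

Consider an admissible solution at late times, and let $J=\int|\omega|\,dN$ along it. By (3), $\Omega\to1$ if and only if $J=\infty$. With $r=\rho^{-1/2}$, Eqs. (2) and (16) give
$$\frac{dr}{d\phi}=\frac{3x}{2\sqrt\Omega},\qquad |\omega|=V^2r^4,\qquad J=\int^\infty\frac{V^2r^3}{x\sqrt\Omega}\,d\phi .\tag{19}$$
Since $x<1$ and $\Omega\ge c$, we have $r\le C\phi$ for large $\phi$.

Suppose that $\int^\infty\phi^3V^2d\phi<\infty$. Because $V$ decreases,
$$\tfrac{15}{64}\,\phi^4V(\phi)^2\le\int_{\phi/2}^\phi\xi^3V(\xi)^2d\xi\to0 .$$
Therefore $|\omega|\le C\phi^4V^2\to0$ and $x\to1$. Equation (19) then gives $J<\infty$.

Conversely, suppose that $J<\infty$. Then $m$ has a positive limit, so both $r$ and $1/H$ lie between positive multiples of $a^{3/2}$. Hence
$$\phi\le\phi_0+\int\frac{dN}H\le Cr .$$
Since $x\sqrt\Omega<1$, Eq. (19) gives $\int^\infty\phi^3V^2d\phi\le CJ<\infty$.

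The two integrals therefore converge or diverge together. Part (a) now follows from Lemma 2(b,c). In part (b), the limit of $\Omega$ is less than 1 but exceeds its initial value, which can be chosen arbitrarily close to 1. There is thus no common limit. ∎

### A.4 Proof of Theorem 1

*Sufficiency.* By (I), $\epsilon V_{,\phi}<0$, so the lemmas apply with the history as the barred solution.

For $\epsilon=+1$, $\bar H$ decreases, so (III) and (4) give $\phi_+=\infty$. Condition (II) gives $\bar\Omega\to1$. This excludes case (b) of Theorem 2, and case (a) yields (6).

For $\epsilon=-1$, suppose first that $S\to\infty$. Then $\bar\rho\to\infty$, and $\rho\to\infty$ by Lemma 2(a). Thus $\Omega,\bar\Omega\to1$, and Lemma 2(b) applies. If instead $S$ is bounded, then so is $\bar H$. Condition (III) gives $\phi_+=\infty$, and Lemma 2(c) applies.

*Necessity.* We first show that a history is not a global attractor if
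$$V\text{ is monotone},\qquad \int^\infty(\bar x+\bar x^2)\,dN<\infty .\tag{20}$$
In this case $\bar\rho$ has a finite positive limit, $\bar\Omega\to1$ and $\phi_+<\infty$. Since $\liminf\bar x=0$, the potential tends to the same limit as $\bar\rho$.

Start a solution at $\phi_0$ with $x=\frac12$ and $\Omega=\frac12$. The derivatives in (16) are bounded in a fixed neighborhood of the initial densities, uniformly for $\phi_0$ near $\phi_+$. If $\phi_+-\phi_0$ is small enough, the solution therefore reaches $\phi_+$ with $\Omega<\frac34$. This violates (6).

Now let the history be a global attractor. The potential has no critical point, since a field at rest there would violate (6). By (5), either $g'>-6g$ everywhere, which is (I), or $g'<-6g$ everywhere. In the second case $\bar x^2=g/(1+\epsilon g)$ decays exponentially and (20) holds. Hence (I) is necessary.

Suppose next that (III) fails. For $\epsilon=+1$ we have $\bar x^2<\bar x$, so (20) holds. For $\epsilon=-1$, condition (I) and $\sqrt g\le\bar x$ give
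$$\sqrt{g(N)}\le3\int_N^\infty\sqrt g\le3\int_N^\infty\bar x\to0 .$$
Thus $\bar x\to0$, and (20) holds again. Hence (III) is necessary.

Finally, if (II) fails, then $\bar\Omega$ has a limit smaller than 1. A solution starting with $x>0$ and with $\Omega$ above this limit is admissible by Lemma 1. It violates (6), because $\Omega$ increases. ∎

## Appendix B: Proof of Proposition 1

Put $M=m+\bar m$. Theorem 1 gives $\Delta\to0$ and $M\to0$. By hypothesis, $dS/d\bar N=3\bar x^2$ and $\coth\bar\chi=(1-\bar\omega)/\bar x^2$ are bounded. Expanding (17), and using $dN/d\bar N=H\bar x/(\bar Hx)$ in (3), we get
$$\frac{d\Delta}{d\bar N}=-\frac32(1-\bar\omega)\Delta+O(\Delta^2+M),\qquad \frac{d\ln m}{d\bar N}=3\bar\omega\,[1+O(|\Delta|+M)].\tag{21}$$

For $\epsilon=+1$ we have $d\ln M/d\bar N=3\bar\omega[1+o(1)]$, and hence, almost everywhere,
$$\frac d{d\bar N}\frac{|\Delta|}M\le\left[-\frac32(1+\bar\omega)+o(1)\right]\frac{|\Delta|}M+C .$$
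Thus $\Delta=O(M)$. It follows that
$$\left|\frac{d\ln(m/\bar m)}{d\bar N}\right|\le C|\bar\omega|M\le-C\frac{dM}{d\bar N},$$
which is integrable. So $m/\bar m$ has a finite positive limit, and $\Delta=O(\bar m)$.

For $\epsilon=-1$, Eq. (21) shows first that $M$, and then that $\Delta$, decays exponentially. Hence $m/\bar m$ again has a finite positive limit, and the $\Delta^2$ term changes the linear coefficient by an integrable amount. Let
$$G=\exp\left[-\frac32\int(1-\bar\omega)\,d\bar N\right]\propto\bar a^{-3}\bar\rho^{-1/2}.$$
The ratio $M/G=O\big(\exp[\frac32\int(1+\bar\omega)\,d\bar N]\big)$ is integrable, so variation of constants gives $\Delta=O(G)$.

In both cases the claims follow from $\omega/\bar\omega=e^{-2\epsilon\Delta}$ and $m/\bar m\propto e^{-3(N-\bar N)-\epsilon\Delta}$. ∎

## Appendix C: Proof of Theorem 4

The hypotheses give $\phi_+=\infty$ and $\bar H\to0$. At late times they also give $\bar x\ge c$, $|\bar\omega|\ge c$ and $\bar q_+\le C$. Consider any admissible solution.

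**Step 1: $\phi\to\infty$.** We have $|x|<1$, $-\frac32H^2\le\dot H<0$, $1-x^2\ge V^2/H^4$ and $m\le H^2/V$. The solution therefore exists for all $t$, and $N\to\infty$.

Suppose that $\phi(t_n)$ is bounded for some sequence $t_n\to\infty$. On the intervals $[t_n,t_n+1]$ the field stays in a fixed compact set. There $\rho\ge c$, and $qH$ and $\dot x$ are bounded. Since $H$ converges and $\dot H=-\frac32(\rho_b+\rho x^2)$, the integrals of $m$ and $x^2$ over these intervals tend to zero. Hence $x\to0$ uniformly on them.

Integrating the first equation in (12) now gives $\int_{t_n}^{t_n+1}(V_{,\phi}/V)\,dt\to0$. This contradicts $V_{,\phi}<0$ on the compact set, so $\phi\to\infty$.

For nonpositive couplings, $\dot x>0$ at any zero of $x$, so $x>0$ eventually. For either sign of the coupling we thus have $qx\le q_+|x|$ at late times.

**Step 2: an upper bound on $H$.** Define
$$Z=\frac H{\bar H(\phi)}=\frac{\bar y}y,\qquad k=\frac{1+\bar\omega\bar\Omega}{\bar x}=\bar x+\frac{|\bar\omega|\bar\Omega_b}{\bar x}.$$
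Along the solution $[\ln\bar H(\phi)]'=-\frac32kx/Z$, and so
$$(\ln Z)'=-\frac32\left[1-\frac{\bar y^2\sqrt{1-x^2}}{Z^2}-\frac{kx}Z\right]=\frac32\left[\frac{kx}Z-x^2-|\omega|\Omega_b\right].\tag{22}$$
For $Z\ge1$, the Cauchy–Schwarz inequality gives
$$(\ln Z)'\le-\frac32\left[1-\frac{\sqrt{\bar y^4+k^2}}Z\right].$$
Since $\bar y^4=|\bar\omega|\bar\Omega^2$, we have $\bar y^4+k^2\to1$. Therefore $\limsup Z\le1$. We also have $Z\ge\bar y\ge c$, because $y\le1$.

**Step 3: the dust decays.** The identity $y^4=|\omega|\Omega^2$ implies $|\omega|\Omega\ge y^4$ and $x^2\le1-y^4$. Also $q_+\le\bar q_+\max(1,1/Z)$. Equation (12) then gives
$$(\ln\Omega_b)'\le-3y^4+\bar q_+\max(1,1/Z)\sqrt{1-y^4}.$$
Put $f=-3\bar y^4+\bar q_+\sqrt{1-\bar y^4}$. By (13), $f\le-c$ at late times. If $Z\le1$, the right side above is at most $f/Z\le-c$. If $Z\ge1$, it equals $f+o(1)$ by Step 2. Hence $\Omega_b$ and $m$ decay exponentially in $N$.

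**Step 4: a lower bound on $H$.** Write $x_\pm=\max(\pm x,0)$. We claim that $\int^\infty x_-\,dN<\infty$. For nonpositive couplings this follows from Step 1. Otherwise $q$ is bounded at late times, and (12) gives
$$(\operatorname{artanh}x_-)'\le-3x_-+Cm$$
almost everywhere. Integrating and using Step 3 proves the claim.

Fix $\delta\in(0,1)$. At late times, $Z\le1-\delta$ implies $y^4\ge|\bar\omega|$, and hence $|x|\le\bar x\le k$. The second form of (22) then gives
$$(\ln Z)'\ge\frac{3\delta}2\frac{kx_+}Z-C(x_-+\Omega_b)\qquad\text{whenever }Z\le1-\delta .\tag{23}$$
The last term is integrable. The integral of $\frac32kx_+/Z$ diverges, because this quantity is at least $-[\ln\bar H(\phi)]'$ and $\bar H\to0$. Thus $Z\ge1-\delta$ at arbitrarily late times $N_1$. After any such time, (23) gives
$$\ln Z\ge\ln(1-\delta)-C\int_{N_1}^\infty(x_-+\Omega_b)\,dN .$$
Letting $N_1\to\infty$ and then $\delta\to0$, we obtain $\liminf Z\ge1$.

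Hence $Z\to1$, $\Omega\to1$ and $\rho/\bar\rho=Z^2\Omega/\bar\Omega\to1$, which is (6). ∎
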